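\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\per}{\operatorname{per}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MINAREA}{\textrm{MIN-AREA}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Smallest Convex Hulls of Imprecise Points:\\ Perimeter Is Easy and Area Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{imprecise point} is a point known only to lie in a given region. Given convex regions in the plane, we want to pick one point from each so that the convex hull of the chosen points is as small as possible. When the regions are convex polygons, this problem has fully polynomial approximation schemes for both perimeter and area. Its exact complexity has remained open for perimeter beyond line segments, and for area even on line segments. We settle both cases by proving that
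(1) the smallest perimeter can be found exactly for arbitrary convex polygons with $n$ vertices in total, in $O(n^4\alpha(n)^4\log n)$ time, which also improves the $O(n^9\log n)$ bound known for segments;
(2) finding the smallest area is NP-hard, even for pairwise disjoint segments; and
(3) finding the smallest area is NP-hard for rays and for disks.
\end{abstract}

\section{Introduction}

Measured coordinates come with error bounds. A reading from a positioning device, for example, confines an object to a small region but does not say where in the region it is. Any quantity computed from such readings then has a range of possible values, and we would like to know the ends of that range.

For the convex hull, the lower end has a simple description. A convex set contains a possible hull exactly when it meets every region. So we are looking for a smallest convex set that intersects a given family of objects. The problem is studied under the names \emph{smallest convex hull of imprecise points}, \emph{minimum polygon transversal} and \emph{smallest intersecting polygon}.

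\subsection{The Input: Regions of Imprecision}

What is known depends on the shape of the regions.

\begin{itemize}
\item For \emph{regions with few orientations} there are fast exact algorithms. Rappaport~\cite{Rap95} minimizes the perimeter in $O(n\log n)$ time for segments with a constant number of directions. Mukhopadhyay et al.~\cite{MKGB08} minimize the area in $O(n\log n)$ time for parallel segments. L\"offler and van Kreveld~\cite{LK10}, who studied the imprecise hull systematically, minimize both measures for axis-parallel squares.

\item For \emph{non-convex regions} the problem is hard. Dumitrescu and Jiang~\cite{DJ12} prove NP-hardness of the perimeter version for polygonal chains. Kisfaludi-Bak, Naranjo and Odak~\cite{KNO26} give approximation schemes for both measures on semialgebraic regions, together with conditional lower bounds. D\'iaz-B\'a\~nez et al.~\cite{DKPPSS15} consider regions made of the two endpoints of a segment. There both measures are NP-hard to minimize in general, and polynomial when the segments are disjoint. In these reductions a non-convex region offers a choice between separate locations.

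\item A \emph{general convex region} offers no such choice, but it is also unclear how to discretize it. Antoniadis, de Berg, Kisfaludi-Bak and Skarlatos~\cite{ABKS25} give a fully polynomial-time approximation scheme (FPTAS) for each measure on convex polygons. They also answer a question from~\cite{DJ12} by minimizing the perimeter exactly for $n$ arbitrary segments, in $O(n^9\log n)$ time. Their exact algorithm relies on an ordering argument that they establish for segments but not for polygons.
\end{itemize}

\subsection{The Output: Two Measures of Size}

For precise points a single polygon minimizes both perimeter and area. For regions the two optima differ, and after~\cite{ABKS25} two questions about exact computation remain in the plane. Can the perimeter be minimized in polynomial time for convex polygons? Can the area be minimized in polynomial time for segments, or for other convex regions? To our knowledge, no hardness result was known for either measure on any class of convex planar regions.

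\subsection{Contributions}

We answer the first question positively (Theorem~\ref{thm:per}). We replace the input by $O(n\alpha(n))$ wedges, where $\alpha$ is the inverse Ackermann function, and show that every feasible polygon visits the wedges in one known order. The perimeter is linear under Minkowski combinations, and this leaves only $O(n\alpha(n))$ candidates to examine. As in~\cite{ABKS25}, the touring algorithm of Dror et al.~\cite{DELM03} serves as a subroutine.

We answer the second question negatively unless $\mathrm{P}=\mathrm{NP}$, already for pairwise disjoint segments (Theorem~\ref{thm:seg}), and also for rays and disks (Theorem~\ref{thm:disk}). In particular the dependence on $1/\varepsilon$ in the FPTAS for area cannot be made polylogarithmic. For disjoint segments the hardness comes from the freedom to choose interior points, since the endpoint version is polynomial~\cite{DKPPSS15}.

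The reduction uses the fact that when hull vertices slide along segments, the area changes by a bilinear form in consecutive displacements. A fixed point on a hull edge adds an order constraint between two of the displacements. We prove that minimizing such a form under such constraints is NP-hard. Without the order constraints, quadratic programs over a box are polynomial on paths, and even on forests, by a theorem of Del Pia and Khajavirad~\cite{DK26}.

\section{Preliminaries}

\subsection{Tools: Support Functions and Tours}

\paragraph{Support functions.}
For a compact convex set $C\subset\R^2$ let $h_C(u)=\max_{x\in C}\IP{x}{u}$. A vector $u\neq0$ is an \emph{outer normal} of $C$ at $x\in C$ if $\IP{x}{u}=h_C(u)$. The perimeter $\per(C)$ of a segment is twice its length. We use the following standard facts~\cite{Sch14}. Both $h_C$ and $\per(C)$ are linear under Minkowski combinations $(1-\lambda)C+\lambda C'$. The perimeter is strictly monotone under inclusion. The convex hull of a closed curve has perimeter at most the length of the curve.

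\paragraph{Algorithms.}
We use three published results.
\begin{itemize}
\item[(A)] The upper envelope of $n$ segments has $O(n\alpha(n))$ pieces~\cite{HS86} and can be computed in $O(n\log n)$ time~\cite{Her89}.
\item[(B)] Given points $s,t$ and a sequence of $k$ possibly intersecting convex polygons with $n$ vertices in total, a shortest $s$--$t$ path that visits the polygons in order can be computed in $O(nk^2\log n)$ time~\cite{DELM03}.
\item[(C)] A \emph{watchman route} of a simple polygon is a closed curve in the polygon such that every point of the polygon is visible from some point of the curve. For a polygon with $n$ vertices, a shortest watchman route, with no prescribed starting point, can be computed in $O(n^4\log n)$ time~\cite{Tan01,DELM03}.
\end{itemize}

\subsection{Problem Statement}

The input is a finite family of closed convex sets in the plane, called \emph{objects}. A compact convex set is \emph{feasible} if it meets every object. It then contains the convex hull of one point from each object, which is also feasible. Points and segments count as convex polygons.

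Our algorithm runs on a real RAM with square roots, as does the exact algorithm of~\cite{ABKS25}. Our hardness results are in the Turing model, with rational numbers written in binary.

\section{A Polynomial Time Algorithm for the Perimeter}

In this section the objects are convex polygons with $n$ vertices in total. After scaling they lie in the open unit disk $D$. Let $\OPT$ be the least perimeter of a feasible set; it is attained, by compactness. By strict monotonicity, every optimal set is the hull of one point from each object. It is therefore a polygon contained in $D$.

\paragraph{Wedges.}
For a direction $u$ define
\[
g(u)=\max_{O}\ \min_{x\in O}\IP{x}{u},
\]
where $O$ ranges over the objects. Consider the four families of directions $(\pm1,s)$ and $(s,\pm1)$ with $s\in[-1,1]$. On each family, the inner minimum is piecewise linear in $s$, with at most as many pieces as $O$ has vertices. So $g$ is the upper envelope of $O(n)$ segments.

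By (A) we can compute unit vectors $u_1,\dots,u_N$ in counterclockwise order, with $N=O(n\alpha(n))$, that have the following properties. The arc $I_j$ from $u_j$ to $u_{j+1}$ has length at most $\pi/2$, where indices are taken modulo $N$. For each $j$ there are an object $O_j$ and a vertex $p_j$ of $O_j$ such that
\[
g(u)=\min_{x\in O_j}\IP{x}{u}=\IP{p_j}{u}\qquad\text{for all }u\in I_j .
\]
Define the half-planes $H_j=\{x\mid\IP{x}{u_j}\ge g(u_j)\}$ and the \emph{wedges} $W_j=H_j\cap H_{j+1}$. The apex of $W_j$ is $p_j$.

\begin{lemma}\label{lem:wedge}
For a compact convex set $C$ the following are equivalent: (i) $C$ is feasible; (ii) $C$ meets every wedge; (iii) $h_C(u)\ge g(u)$ for all $u$.
\end{lemma}
\begin{proof}
Since $O_j\subset W_j$, (i) implies (ii). If $x\in C\cap W_j$ and $u\in I_j$, then $u$ is a nonnegative combination of $u_j$ and $u_{j+1}$, so $h_C(u)\ge\IP{x}{u}\ge\IP{p_j}{u}=g(u)$. Thus (ii) implies (iii). If $C$ misses an object $O$, then a separating line gives a direction $u$ with $h_C(u)<\min_{x\in O}\IP{x}{u}\le g(u)$. Thus (iii) implies (i).
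\end{proof}

\paragraph{Anchored candidates.}
Call a polygon \emph{anchored at $j$} if it contains $p_j$ and has an outer normal at $p_j$ in the interior of $I_j$. For each $j$, use (B) to compute a shortest path that leaves $p_j$, visits $W_{j+1},W_{j+2},\dots,W_{j-1}$ in this order, and returns to $p_j$. Here each wedge is clipped to the square $[-1,1]^2$. Let $C_j$ be the convex hull of this path. It is feasible by Lemma~\ref{lem:wedge}.

\begin{lemma}\label{lem:anchor}
If some optimal polygon $C$ is anchored at $j$, then $C_j$ is optimal.
\end{lemma}
\begin{proof}
Let $q_j=p_j$. For $i\ne j$, pick $u$ in the interior of $I_i$ and let $q_i$ maximize $\IP{x}{u}$ over $C\cap W_i$. By linear programming duality there are $\lambda,\lambda'\ge0$ such that $u+\lambda u_i+\lambda'u_{i+1}$ is an outer normal of $C$ at $q_i$. Its direction lies in the interior of $I_i$.

The points $q_1,\dots,q_N$ thus have outer normals in strictly increasing cyclic order. Hence they occur in this cyclic order along the boundary of $C$, possibly with repetitions. The closed path through them has length at most $\per(C)$, and it is one of the paths considered in the definition of $C_j$. So $\per(C_j)\le\OPT$.
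\end{proof}

\paragraph{The unanchored candidate.}
We obtain one more candidate by asking only that each half-plane $H_j$ be met. Jonsson~\cite{Jon02} reduced the analogous problem for lines to watchman routes, and the same idea applies here.

\begin{lemma}\label{lem:watch}
In $O(N^4\log N)$ time we can compute a convex polygon $C_0$ that meets every $H_j$ and has $\per(C_0)\le\OPT$.
\end{lemma}
\begin{proof}
Let $u_j^\perp$ be $u_j$ rotated by $\pi/2$, let $\delta$ be the length of the shortest arc, and put $\rho=3/\tan(\delta/2)\ge3$. The convex polygon $Z=\{x\mid\IP{x}{u_j^\perp}\le\rho\text{ for all }j\}$ contains $D$. In the coordinates $(\IP{x}{u_j},\IP{x}{u_j^\perp})$, its $j$th edge contains $[-3,3]\times\{\rho\}$. Attach to this edge the triangle $T_j$ with vertices
\[
(g(u_j),\rho),\qquad(2,\rho),\qquad(g(u_j),\rho+1).
\]
Since $|g(u_j)|<1$, each triangle lies in the perpendicular half-strip over its own edge. These half-strips have disjoint interiors, so the result is a simple polygon with $4N$ vertices.

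The third vertex of $T_j$ is visible only from points of $H_j$. Hence every watchman route meets every $H_j$.

Conversely, let $x\in D\cap H_j$. Then $x$ sees all of $Z$. It also sees all of $T_j$, because a segment from $x$ to a point of $T_j$ has first coordinate in $[g(u_j),2]$ throughout, and so crosses the base of $T_j$. The boundary of an optimal polygon lies in $D$ and meets every $H_j$, so it is a watchman route of length $\OPT$. We compute a shortest watchman route by (C) and let $C_0$ be its convex hull.
\end{proof}

The polygon $C_0$ may be infeasible. The next lemma shows that we do not need it in that case.

\begin{lemma}\label{lem:dichotomy}
If $C_0$ is not feasible, then some optimal polygon is anchored.
\end{lemma}
\begin{proof}
Let $C^*$ be optimal, and let $C(\lambda)=(1-\lambda)C^*+\lambda C_0$ for $\lambda\in[0,1]$. Then $\per(C(\lambda))\le\OPT$. Let $U$ be the finite set consisting of $u_1,\dots,u_N$ and the unit edge normals of $C^*$ and $C_0$. Between consecutive directions of $U$, both $h_{C(\lambda)}$ and $g$ are restrictions of linear functions. So by Lemma~\ref{lem:wedge}, $C(\lambda)$ is feasible if and only if
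\[
(1-\lambda)h_{C^*}(u)+\lambda h_{C_0}(u)\ge g(u)\qquad\text{for all }u\in U .
\]
These finitely many inequalities hold at $\lambda=0$, and some of them fail at $\lambda=1$. Let $\lambda^*$ be the largest value at which they all hold. Then $C=C(\lambda^*)$ is optimal, and some $u\in U$ satisfies $h_C(u)=g(u)$ and $h_{C_0}(u)<g(u)$. As $C_0$ meets every $H_j$, the direction $u$ is none of the $u_j$. It therefore lies in the interior of some arc $I_j$.

Take $x\in C\cap W_j$. We have $\IP{x-p_j}{u_j}\ge0$ and $\IP{x-p_j}{u_{j+1}}\ge0$, while $\IP{x-p_j}{u}\le h_C(u)-g(u)=0$. Since $u$ is a strictly positive combination of $u_j$ and $u_{j+1}$, all three inner products vanish, and $x=p_j$. So $p_j\in C$, and $u$ is an outer normal at $p_j$.
\end{proof}

The algorithm computes $C_0$ and returns it if it is feasible. Otherwise it returns a polygon of least perimeter among $C_1,\dots,C_N$, which is optimal by Lemmas~\ref{lem:anchor} and~\ref{lem:dichotomy}. Each of the $N$ calls to (B) takes $O(N^3\log N)$ time. We obtain the following.

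\begin{theorem}\label{thm:per}
Given possibly intersecting convex polygons with $n$ vertices in total, a minimum-perimeter convex polygon that meets all of them can be computed exactly in $O(n^4\alpha(n)^4\log n)$ time.
\end{theorem}

\section{Hardness Results for the Area}

The area is not linear under Minkowski combinations, so the argument above does not apply to it. We show that the following problem is NP-hard.

\begin{problem}
\MINAREA: Given a family of convex objects in the plane and a rational number $\tau$, is there a feasible set of area at most $\tau$?
\end{problem}

We reduce from \textsc{Subset Product}: given positive integers $a_1,\dots,a_r$ and $b$, is $b$ the product of some of the $a_j$? This problem is NP-complete~\cite[Problem SP14]{GJ79}. We may assume that $2\le a_j\le b$ for all $j$.

There are three steps. We first encode the instance as a bilinear program along a path. We then realize this program as the area of a convex hull of disjoint segments. Finally we adapt the construction to rays and disks. Throughout, we set
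\[
m=10r-1,\qquad M=32mb,\qquad \gamma=\frac{1}{4r(a_1a_2\cdots a_r)^2}.
\]

\subsection{Chain Programs}

A \emph{chain program} has variables $z_0,\dots,z_m$. A vector $z$ is \emph{admissible} if $z_0=1$, $z_m=b$, and all entries lie in $[-M,M]$. For $1\le i\le m$, \emph{link} $i$ joins $z_{i-1}$ to $z_i$. It has a positive integer weight $c_i$ and one of three types:
\begin{center}
\emph{free} (no constraint),\qquad\emph{ordered} ($z_{i-1}\ge z_i$),\qquad\emph{tied} ($z_{i-1}=z_i$).
\end{center}
A \emph{solution} is an admissible vector that satisfies all these constraints. Its value is
\[
Q(z)=\sum_{i=1}^m c_i\,z_{i-1}z_i .
\]

The source of hardness is the quadratic form
\[
F_a(x,y,w)=4(ax+y)^2+(a+1)^2\bigl((y+w)^2-4y^2\bigr),\qquad a\ge2 .
\]
It has no $xw$ term, and direct substitution gives
\begin{equation}\label{eq:ends}
F_a(x,x,w)=(a+1)^2(x+w)^2,\qquad F_a(x,w,w)=4(ax+w)^2 .
\end{equation}
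The coefficient of $y^2$ is $4-3(a+1)^2<0$, so $F_a$ is concave in $y$. Therefore
\begin{equation}\label{eq:choice}
F_a(x,y,w)\ \ge\ \min_{\mu\in\{1,a\}}(\mu x+w)^2\qquad\text{whenever }x\ge y\ge w .
\end{equation}
To make $F_a$ vanish, we must choose between $-w=x$ and $-w=ax$.

A tied link contributes a square with a positive coefficient. The negative square in $F_a$ cannot be produced in this way, and the next proof works around this with two extra variables.

\begin{lemma}\label{lem:chain}
In polynomial time we can construct a chain program, whose first link is ordered and whose last link is free, and an integer $\theta\le-1$ with the following properties.
\begin{enumerate}
\item For a yes-instance there is a solution $z$ with $Q(z)=\theta$ and $|z_i|\le b$ for all $i$.
\item For a no-instance every solution $z$ has $Q(z)\ge\theta+\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=17(b+1)^2M$ and $K=r\Lambda^2/(2\gamma)$; the latter is an integer. For variables in $[-M,M]$ subject to $x\ge y$ and $y'\ge w$, define
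\begin{multline*}
E_a(x,y,t,y',w,x')=4(ax+y)^2+K(y+t)^2-4(a+1)^2t^2\\
+K(t+y')^2+(a+1)^2(y'+w)^2+(w+x')^2 .
\end{multline*}
Let $E=\sum_{j=1}^rE_{a_j}(x_{j-1},y_j,t_j,y_j',w_j,x_j)$, where $x_0=1$ and $x_r=b$.

\emph{Yes-instances.} Suppose $b=\mu_1\cdots\mu_r$ with $\mu_j\in\{1,a_j\}$. Put $x_j=\mu_jx_{j-1}$ and $w_j=-x_j$. Put $y_j=x_{j-1}$ if $\mu_j=1$, and $y_j=w_j$ otherwise. Finally put $y_j'=y_j$ and $t_j=-y_j$. The constraints hold and all values lie in $[-b,b]$. The $j$th summand equals $F_{a_j}(x_{j-1},y_j,w_j)$, which is $0$ by~\eqref{eq:ends}. So $E=0$.

\emph{No-instances.} Consider one summand. Let $\delta=|y+t|+|t+y'|$ and $\hat w=\min\{w,y\}$. Then $x\ge y\ge\hat w$. Also $|y'-y|\le\delta$, and since $w\le y'$ we have $|w-\hat w|\le\delta$. It follows that
\begin{gather*}
|t^2-y^2|\le2M\delta,\qquad|(y'+w)^2-(y+\hat w)^2|\le8M\delta,\\
|(w+x')^2-(\hat w+x')^2|\le4M\delta .
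\end{gather*}
In $E_a$ these three errors add up to at most $(16(a+1)^2+4)M\delta\le\Lambda\delta$. The two terms with coefficient $K$ sum to at least $K\delta^2/2$, and $K\delta^2/2-\Lambda\delta\ge-\Lambda^2/(2K)=-\gamma/r$. With~\eqref{eq:choice} this gives
\[
E_a\ \ge\ F_a(x,y,\hat w)+(\hat w+x')^2-\frac{\gamma}{r}\ \ge\ \frac12\min_{\mu\in\{1,a\}}(x'-\mu x)^2-\frac{\gamma}{r}.
\]
Let $\mu_j$ attain the minimum for the $j$th summand, and let $e_j=x_j-\mu_jx_{j-1}$. In a no-instance,
\[
1\le|b-\mu_1\cdots\mu_r|=\Bigl|\sum_je_j\,\mu_{j+1}\cdots\mu_r\Bigr|\le a_1\cdots a_r\sum_j|e_j| .
\]
By Cauchy--Schwarz, $\sum_je_j^2\ge4\gamma$. Hence $E\ge2\gamma-\gamma=\gamma$.

\emph{The program.} List the variables in the order $x_0,y_1,t_1,y_1',w_1,x_1,\dots,w_r,x_r$ and expand $E$. Every mixed term involves two consecutive variables. The coefficients of the mixed terms in block $j$ are
\[
8a_j,\qquad 2K,\qquad 2K,\qquad 2(a_j+1)^2,\qquad 2 .
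\]
These become the weights of five links, of which the first and fourth are ordered and the others are free.

Every square has a positive coefficient; for $t_j$ it is $2K-4(a_j+1)^2>0$. Split each of the $5r-1$ variables other than $x_0$ and $x_r$ into two consecutive copies. Join the copies by a tied link whose weight is the coefficient of the square of that variable. This yields $10r-1=m$ links. The squares of $x_0$ and $x_r$ are constants, so on solutions $Q=E+\theta$ with $\theta=-4a_1^2-b^2$.
\end{proof}

\subsection{Disjoint Segments}

\paragraph{The construction.}
Let $\Gamma=\sum_ic_i$ and $R=8\Gamma M^2/\gamma$. Let $\chi_i=1$ if link $i$ is tied and $\chi_i=0$ otherwise. Define
\[
\beta_i=c_i/2,\qquad A_i=R^2+\chi_iR,\qquad\ell_i=A_i/\beta_i .
\]
Note that $R\ge8\Gamma M$ and $\ell_i\ge8M$. Define decreasing slopes $\sigma_0>s_1>\sigma_1>\dots>s_m>\sigma_m$ by
\[
\sigma_0=0,\qquad s_i=\sigma_{i-1}-\beta_i,\qquad\sigma_i=s_i-\beta_i ,
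\]
so that $\sigma_m=-\Gamma$. Define points $V_i=(X_i,Y_i)$ by $V_0=(0,0)$ and $V_i=V_{i-1}+\ell_i\cdot(1,s_i)$. They form a concave chain.

Let $L_i$ be the line of slope $\sigma_i$ through $V_i$, parametrized as $v_i(x)=V_i+x\cdot(1,\sigma_i)$. Let $f_i$ be the affine function whose graph contains $V_{i-1}$ and $V_i$. Then
\begin{equation}\label{eq:height}
v_{i-1}(x)\text{ has height }\beta_ix\text{ above }f_i,\qquad v_i(x')\text{ has height }{-\beta_ix'}\text{ above }f_i .
\end{equation}
The objects are the following.
\begin{itemize}
\item For $0<i<m$, the \emph{rail} $\{v_i(x)\mid|x|\le M\}$.
\item The two \emph{end points} $v_0(1)$ and $v_m(b)$.
\item For each ordered or tied link $i$, the \emph{pivot} $(V_{i-1}+V_i)/2$.
\item Two \emph{base points} at height $Y^-=Y_m-2M\Gamma-2$, vertically below the end points.
\end{itemize}
We call the segment between the base points the \emph{base}. All other objects lie vertically above the base, at distance at least $2$ from it. All coordinates are rational numbers of polynomial length.

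For an admissible $z$, let $P(z)$ be the convex hull of $v_0(z_0),\dots,v_m(z_m)$, the pivots and the base points. Each $P(z)$ is feasible, and every feasible set contains some $P(z)$. Let $z^\circ=(1,0,\dots,0,b)$.

\begin{lemma}\label{lem:area}
For every admissible $z$,
\[
\area(P(z))=\area(P(z^\circ))+\frac12\sum_{i=1}^m\Phi_i(z_{i-1},z_i),
\]
where $\Phi_i(x,x')=c_ixx'$ for a free link, and otherwise
\[
\Phi_i(x,x')=\max\Bigl\{c_ixx'+\chi_iR\,(x-x'),\ \ \tfrac12(R^2-\chi_iR)(x'-x)\Bigr\}.
\]
\end{lemma}
\begin{proof}
Write $x=z_{i-1}$ and $x'=z_i$. Join $v_{i-1}(x)$ to $v_i(x')$ by a straight segment, unless link $i$ has a pivot above that segment. In that case join them by two segments through the pivot. By~\eqref{eq:height}, the slope of each of these segments differs from $s_i$ by at most $\beta_iM/(\ell_i/2-M)<\beta_i$. So it lies strictly between $\sigma_i$ and $\sigma_{i-1}$. The resulting chain is therefore concave and lies on or below every line $L_i$. The polygon $P(z)$ is the region between this chain and the base.

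By~\eqref{eq:height}, twice the signed area between $f_i$ and the straight segment is
\[
(\ell_i+x'-x)\,\beta_i(x-x')=A_i(x-x')+c_ixx'-\beta_i(x^2+x'^2).
\]
For the route through the pivot it is
\[
(\ell_i/2-x)\,\beta_ix-(\ell_i/2+x')\,\beta_ix'=\tfrac12A_i(x-x')-\beta_i(x^2+x'^2).
\]
When there is a pivot, the chain takes the route with the larger value. So in all cases the value for the chain is
\begin{equation}\label{eq:above}
\Phi_i(x,x')+R^2(x-x')-\beta_i(x^2+x'^2).
\end{equation}
Over the same range of abscissae, $[X_{i-1}+x,\,X_i+x']$, twice the signed area between the base and $f_i$ is a constant plus
\begin{equation}\label{eq:below}
2(Y_i-Y^-)x'+s_ix'^2-2(Y_{i-1}-Y^-)x-s_ix^2 .
\end{equation}
Now sum~\eqref{eq:above} and~\eqref{eq:below} over all links. For $0<i<m$, the terms linear in $z_i$ cancel, and $z_i^2$ has coefficient $s_i-s_{i+1}-\beta_i-\beta_{i+1}=0$. Since $z_0$ and $z_m$ are fixed, $2\area(P(z))-\sum_i\Phi_i$ is constant. Finally, every $\Phi_i$ vanishes at $z^\circ$, because the first link is ordered and the last is free.
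\end{proof}

The pivots act as penalties for the constraints of the chain program. Set
\[
\tau=\area(P(z^\circ))+\theta/2 .
\]

\begin{lemma}\label{lem:gap}
For a yes-instance there is an admissible $z$ with $|z_i|\le b$ for all $i$ and $\area(P(z))=\tau$. For a no-instance, $\area(P(z))\ge\tau+\gamma/4$ for every admissible $z$.
\end{lemma}
\begin{proof}
Write $x=z_{i-1}$, $x'=z_i$ and $d=x-x'$. Define the \emph{violation} $\Delta_i$ of link $i$ to be $0$ if the link is free, $\max\{0,-d\}$ if it is ordered, and $|d|$ if it is tied. We claim that
\begin{align}
\Phi_i(x,x')&=c_ixx' &&\text{if }\Delta_i=0,\label{eq:exact}\\
\Phi_i(x,x')&\ge c_ixx'+R\Delta_i-4c_iM^2/R &&\text{always}.\label{eq:penalty}
\end{align}
Both statements are trivial for free links.

For a tied link with $d=0$ we have $\Phi_i=\max\{c_ix^2,0\}=c_ix^2$. For an ordered link with $d\ge0$ we have $\Phi_i=\max\{c_ixx',-R^2d/2\}$. The first entry is the maximum if $xx'\ge0$. It is also the maximum if $xx'<0$, because then $d\ge|x|$, and $R^2/2\ge c_iM$. This proves~\eqref{eq:exact}.

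If $d\ge0$, the first entry of the maximum defining $\Phi_i$ equals $c_ixx'+R\Delta_i$, which gives~\eqref{eq:penalty}. If $d<0$, then $\Delta_i=|d|$, and we average the two entries with weights $1-4/R$ and $4/R$:
\[
\Phi_i\ \ge\ (1-4/R)\,c_ixx'+(2R-\chi_iR+2\chi_i)|d|\ \ge\ c_ixx'-4c_iM^2/R+R\Delta_i .
\]

The statement for yes-instances now follows from~\eqref{eq:exact} and Lemmas~\ref{lem:chain} and~\ref{lem:area}.

For a no-instance, let $z$ be admissible and let $\Delta=\sum_i\Delta_i$. We repair $z$ from left to right. Put $z_0'=z_0$, and let $z_i'$ be $z_i$, $\min\{z_i,z_{i-1}'\}$ or $z_{i-1}'$ according as link $i$ is free, ordered or tied. Since the last link is free, $z'$ is a solution. In each of the three cases $|z_i'-z_i|\le|z_{i-1}'-z_{i-1}|+\Delta_i$. So all entries move by at most $\Delta$, and
\[
|Q(z)-Q(z')|\le2M\Gamma\Delta\le R\Delta .
\]
Summing~\eqref{eq:penalty} and applying Lemma~\ref{lem:chain}, we get
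\[
\sum_i\Phi_i\ \ge\ Q(z)+R\Delta-\frac{4\Gamma M^2}{R}\ \ge\ Q(z')-\frac\gamma2\ \ge\ \theta+\frac\gamma2 .
\]
Lemma~\ref{lem:area} then gives $\area(P(z))\ge\tau+\gamma/4$.
\end{proof}

\paragraph{Replacing points by segments.}
Extend the base points vertically downward to unit segments, and extend the end points and pivots vertically upward to unit segments. A convex set that meets these segments contains a point on or above each end point, and a point on or below the corresponding base point. So it contains the end points and the base, and then also the pivots. The feasible sets are therefore unchanged.

The objects are pairwise disjoint. Indeed, since $\ell_i\ge8M$, two objects share an abscissa only if they come from an end point and its base point, and those two segments point away from each other. Lemma~\ref{lem:gap} thus yields our main hardness result.

\begin{theorem}\label{thm:seg}
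\MINAREA\ is NP-hard, even when the objects are pairwise disjoint line segments.
\end{theorem}

The relative gap between the two cases of Lemma~\ref{lem:gap} is at least $2^{-p}$, where $p$ is polynomial in the input length. This has the following consequence.

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, the smallest area for disjoint segments cannot be approximated within a factor $1+\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$.
\end{corollary}

\subsection{Rays and Disks}

A ray or a large disk can imitate the line $L_i$, but it does not keep a hull vertex near $V_i$. We add points that do this instead.

\paragraph{Guards.}
For $0<i<m$, let the \emph{guard} $\hat V_i$ be the point where the graphs of $f_i-\beta_ib$ and $f_{i+1}-\beta_{i+1}b$ cross. Its abscissa is $X_i+b(\beta_i-\beta_{i+1})/(\beta_i+\beta_{i+1})$. Let $\hat V_0$ and $\hat V_m$ be the points of the graphs of $f_1-\beta_1b$ and $f_m-\beta_mb$ that have the same abscissae as the respective end points. Then each $\hat V_i$ has abscissa within $b$ of $X_i$ and lies above the base.

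Let $G$ be the convex hull of the guards and the base. Its upper boundary is the graph of $\min_i(f_i-\beta_ib)$. The $i$th edge of this boundary has horizontal extent between $\ell_i/2$ and $2\ell_i$.

Let $\mathcal T$ consist of the end points, pivots, base points and guards. Let $L_i^+$ be the closed half-plane above $L_i$.

\begin{lemma}\label{lem:sandwich}
For a yes-instance, some convex polygon of area $\tau$ contains $\mathcal T$ and meets every rail. For a no-instance, every compact convex set that contains $\mathcal T$ and meets $L_i^+$ for all $0<i<m$ has area at least $\tau+\gamma/4$.
\end{lemma}
\begin{proof}
Let $z$ be admissible with $|z_i|\le b$ for all $i$. By~\eqref{eq:height}, the top of $P(z)$ is within $\beta_ib$ of $f_i$ between $v_{i-1}(z_{i-1})$ and $v_i(z_i)$. Hence $G\subseteq P(z)$, and the first statement follows from Lemma~\ref{lem:gap}.

Since $P(z)$ lies below $L_{i-1}$ and $L_i$, the upper bound $f_i+\beta_ib$ on its top remains valid at all abscissae in $[X_{i-1}-b,X_i+b]$. So over the $i$th edge of $G$, the top of $P(z)$ is at most $2\beta_ib$ above that edge. For $z=z^\circ$ we get
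\[
\area(P(z^\circ))-\area(G)\ \le\ \sum_i2\beta_ib\cdot2\ell_i\ =\ 4b\sum_iA_i\ \le\ 8mbR^2 .
\]

Now let $C$ be a set as in the second statement. As $\theta\le-1$, we have $\area(P(z^\circ))\ge\tau+\gamma/4$. We may therefore assume that $\area(C)\le\area(G)+8mbR^2$.

Take a point of $C\cap L_i^+$, and write its abscissa as $X_i+x$. If $x\ge0$, then by~\eqref{eq:height} the point lies at least $\beta_{i+1}x$ above the line of edge $i+1$ of $G$. If $x<0$, it lies at least $\beta_i|x|$ above the line of edge $i$. Together with that edge it spans a triangle that lies in $C$, avoids the interior of $G$, and has area at least $R^2|x|/4$. Hence $|x|\le32mb=M$.

The point $v_i(x)$ is thus on the rail. It lies vertically between the chosen point and the base, so it belongs to $C$. Consequently $C$ meets every rail and contains some $P(z)$, and Lemma~\ref{lem:gap} applies.
\end{proof}

\begin{theorem}\label{thm:disk}
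\MINAREA\ is NP-hard when the objects are rays, and also when they are disks with rational centers and positive rational radii.
\end{theorem}
\begin{proof}
For rays, extend each rail to a ray along $L_i$. Extend the base points to downward vertical rays, and the other points of $\mathcal T$ to upward vertical rays. As with the unit segments above, a convex set that meets all the vertical rays contains $\mathcal T$. The claim follows from Lemma~\ref{lem:sandwich}.

For disks, let $\eta=\gamma/(24\area(P(z^\circ)))\le1/4$. Replace each point of $\mathcal T$ by the disk of radius $\eta$ centered at it. Let $\rho=(1+\Gamma)M^2/\eta$ and $\nu_i=\sqrt{1+\sigma_i^2}\le1+\Gamma$. Replace rail $i$ by a disk with center $V_i+\rho\cdot(-\sigma_i,1)$ and a rational radius, of polynomial length, in $[\nu_i\rho+\eta/2,\ \nu_i\rho+\eta]$.

The center of this disk lies at distance $\nu_i\rho$ above $L_i$, so every point of the disk is within $\eta$ of $L_i^+$. The ends of the rail are at distance $\nu_i\sqrt{\rho^2+M^2}\le\nu_i\rho+\eta/2$ from the center, so the disk contains the rail. In particular, a yes-instance has a feasible set of area $\tau$.

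Conversely, suppose that $C$ meets all the disks and has area at most $\tau$. Its closed $\eta$-neighborhood $C'$ contains $\mathcal T$ and meets every $L_i^+$. Since $C'$ contains the base and the end points, it contains a disk of radius $1$. Comparing support functions shows that $C$ contains a disk of radius $1-\eta\ge1/2$. So $C'$ is contained in the copy of $C$ scaled by $1+2\eta$ about the center of that disk. Therefore
\[
\area(C')\le(1+5\eta)\area(C)\le\tau+5\eta\area(P(z^\circ))<\tau+\gamma/4 .
\]
By Lemma~\ref{lem:sandwich}, the instance is a yes-instance.
\end{proof}

\section{Conclusions}

For convex polygonal regions in the plane, the smallest convex hull can be found exactly in polynomial time when size means perimeter, and finding it is NP-hard when size means area. Feasibility is a linear condition on the support function in both cases, so the difference lies in the objective. The perimeter is linear in the support function. The area is an indefinite quadratic form, and its second-order terms can encode discrete choices even when the regions are disjoint segments.

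Some restricted cases are not covered by our proofs. The reduction uses exponentially large numbers and an exponentially small gap, which is consistent with the FPTAS of~\cite{ABKS25}; we do not prove strong NP-hardness. The disks in Theorem~\ref{thm:disk} overlap and have very different radii, so we leave open the area problem for congruent disks and for disjoint disks. It would also be interesting to know whether the perimeter can be minimized in near-linear time.

\end{document}
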